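\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ini}{in}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title{Locally compact completions of limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Which abstract groups occur as dense subgroups of a given locally compact group? Free groups are usually the easiest to find, and once a dense free subgroup is at hand one may try to deform it into something larger. Breuillard, Gelander, Souto and Storm \cite{BGSS} obtained in this way dense surface groups and, in connected nonsolvable Lie groups, dense limit groups. Barlev and Gelander proposed that such a deformation is always possible:

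\begin{conj}[{\cite[Conjecture 1.1]{BG}}]\label{conj}
If $F_2$ embeds densely in a nondiscrete locally compact group, then so does every nonabelian limit group.
\end{conj}

(Nondiscreteness is implicit in \cite{BG}.) They attached to each nonabelian limit group $L$ an integer $d(L)\ge 2$, recalled in Section \ref{sec:LG}. For compact groups, and for algebraic groups over local fields of characteristic $0$, they showed that a dense $F_r$ yields a dense copy of $L$ whenever $d(L)\ge r$. The general statement is still quoted as a conjecture in \cite{AGG}, and we know of no later progress on it.

We disprove the conjecture, and we strengthen each of the four embedding theorems of \cite{BG}. Throughout, $r\ge 2$ is an integer.

\begin{thm}\label{thm:counter}
There is a nondiscrete, second countable, totally disconnected locally compact group $G_r$ which has a dense free subgroup of rank $r$, but no dense subgroup isomorphic to $\BZ^2*F_{r-1}$ or to a free product of copies of $\BZ^2$. In particular, Conjecture \ref{conj} fails for $\BZ^2*\BZ$.
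\end{thm}

A free product of $n$ copies of $\BZ^2$ has $d\ge n$, so no lower bound on $d(L)$ can rescue the conjecture. Excluding $\BZ^2$ does not rescue it either:

\begin{thm}\label{thm:hyp}
The hyperbolic limit group
$$
 \langle a,b,c,d\mid [a,bab^{-1}]=[c,dcd^{-1}]\rangle
$$
is not isomorphic to a dense subgroup of $G_2$.
\end{thm}

On the positive side, ``compact'' can be weakened to \emph{almost connected} (meaning that $G/G^\circ$ is compact) in \cite[Theorem 1.2]{BG}, and ``algebraic'' can be weakened to \emph{analytic} in \cite[Theorem 1.4]{BG}.

\begin{thm}\label{thm:ac}
An almost connected locally compact group with a dense free subgroup of rank $r$ has a dense copy of each limit group $L$ with $d(L)\ge r$.
\end{thm}

\begin{thm}\label{thm:an}
Let $G$ be an analytic group over a local field of characteristic $0$. Suppose that $G$ is topologically generated by $r$ elements and that its Lie algebra is not solvable. Then each limit group $L$ with $d(L)\ge r$ embeds densely in $G$.
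\end{thm}

\begin{cor}\label{cor:lie}
Conjecture \ref{conj} holds for all real Lie groups, with any number of components, and for all $p$-adic Lie groups.
\end{cor}

For arbitrary locally compact groups, the conjecture becomes true after adding a free factor:

\begin{thm}\label{thm:stable}
Let $F$ be a nondiscrete free subgroup of rank $r$ in a locally compact group $G$. For every limit group $L$, the inclusion of $F$ extends to an embedding $F*L\hookrightarrow G$. In particular, if $F$ is dense then $G$ has a dense copy of $F_r*L$.
\end{thm}

The factor $L$ can be placed arbitrarily near the trivial representation. This theorem is a dense counterpart of the nondiscrete embeddings of \cite[Theorem 1.6]{BG}. By Theorem \ref{thm:counter} it is sharp for every $r$: one cannot replace $F_r*L$ by $F_{r-1}*L$.

\medskip

Finally we turn to the fundamental group $\Sigma_g$ of the closed orientable surface of genus $g$. The following was known for $g\ge 2r$ \cite[Theorem 1.2]{BGSS}, \cite[Theorem 1.7]{BG}.

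\begin{thm}\label{thm:surface}
Let $F$ be a nondiscrete free subgroup of rank $r$ in a locally compact group $G$. For every $g\ge r+1$, some subgroup of $G$ containing $F$ is isomorphic to $\Sigma_g$.
\end{thm}

The statement is false for $g<r$ (Remark \ref{rem:genus}). We do not decide the one remaining genus, $g=r$.

The positive results use the scheme of \cite{BGSS,BG}: one interpolates the powers of a Dehn twist by a continuous family of homomorphisms and applies Baire's theorem. Outside the compact and algebraic settings, the difficulty is to find such a family in the centralizer of the twisting element, and to keep the image dense. The counterexamples come from a group in which most centralizers are infinite cyclic.

\tableofcontents

\section{Limit groups}\label{sec:LG}

We write $[g,h]=ghg^{-1}h^{-1}$ in groups. Topological groups are Hausdorff, and sets of homomorphisms carry the topology of pointwise convergence.

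A \emph{limit group} is a finitely generated group each of whose finite subsets injects under some homomorphism to a free group. Limit groups are torsion free, and the class is closed under free products. The centralizer of a nontrivial element is abelian, malnormal and finitely generated (see \cite{Sela,CG}). Hence a nonabelian limit group has no nontrivial solvable normal subgroup.

\subsection{Generalized doubles}

\begin{defn}[\cite{CG}]
A \emph{generalized double} over a limit group $\Gamma$ is a group $L=A*_{C_0}B$ or $L=A*_{C_0}$ together with an epimorphism $\varphi:L\to\Gamma$. The vertex groups are required to be finitely generated and to inject under $\varphi$, and $C_0$ is required to be nontrivial and maximal abelian on both sides.
\end{defn}

A \emph{construction sequence} for $L$ is a sequence of limit groups
\begin{equation}\label{eq:seq}
 L=L_n\to L_{n-1}\to\cdots\to L_0
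\end{equation}
in which each arrow is a generalized double and $L_0$ is free. The number $d(L)$ is the largest possible rank of $L_0$.

\begin{thm}[{\cite[Corollaries 2.15 and 3.3]{BG}, after \cite{Sela,CG}}]\label{thm:seq}
A nonabelian limit group $L$ has a construction sequence, and $d(L)\ge2$. For each $2\le r\le d(L)$ there is one with $L_0=F_r$.
\end{thm}

\subsection{Extensions of centralizers}

For a limit group $\Gamma$ and $c\in\Gamma\setminus\{1\}$ put
$$
 C=C_\Gamma(c),\qquad E(\Gamma,c)=\Gamma*_C(C\times\langle t\rangle).
$$
We represent elements of $E(\Gamma,c)$ by words $w\in\Gamma*\langle t\rangle$, and write $w(g)$ for the result of substituting $g$ for $t$. If $\Gamma\le G$ and $g\in G$ centralizes $C$, then $w\mapsto w(g)$ is a homomorphism $E(\Gamma,c)\to G$. The next lemma is standard (cf.\ \cite{Ba,CG}).

\begin{lem}\label{lem:E}
\begin{enumerate}
\item If $w$ is nontrivial in $E(\Gamma,c)$, then $w(c^n)\ne1$ for all large $n$.
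\item A noncyclic abelian subgroup of $E(\Gamma,c)$ is conjugate into $\Gamma$ or into $C\times\langle t\rangle$.
\item Let $\varphi:L\to\Gamma$ be a generalized double and $1\ne c\in\varphi(C_0)$. Then $L$ embeds in $E(\Gamma,c)$ in such a way that $c\in L$, that $L$ and $t$ generate $E(\Gamma,c)$, and that the retraction $t\mapsto1$ restricts to $\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $w\notin\Gamma$, and write $w=\gamma_0t^{e_1}\gamma_1\cdots t^{e_l}\gamma_l$ with $e_i\ne0$ and $\gamma_1,\dots,\gamma_{l-1}\notin C$. Map $\Gamma$ to a free group without killing $c$ or any $[c,\gamma_i]$, $0<i<l$. There the assertion is Baumslag's lemma \cite{Ba}, \cite[Lemma 3.1]{BG}.

(2) As $C$ is malnormal, no nontrivial element fixes a segment of length $3$ in the Bass--Serre tree. An abelian group containing a hyperbolic element thus acts faithfully by translations on its axis, and is cyclic. Any other nontrivial abelian group preserves the bounded fixed set of one of its elements, so it fixes a vertex.

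(3) Send $a\in A$ to $\varphi(a)$. Send $b\in B$ to $t\varphi(b)t^{-1}$, or, in the HNN case, send the stable letter $s$ to $\varphi(s)t$, where the two edge groups in $A$ are $C_0$ and $sC_0s^{-1}$. For $a$ in a vertex group, maximality gives $\varphi(a)\in C$ only if $a\in C_0$. In the HNN case it also gives $\varphi(s^{-1}as)\in C$ only if $a\in sC_0s^{-1}$. So reduced words go to reduced words in the HNN extension $\langle\Gamma,t\mid[t,C]=1\rangle$, and the map is injective. The other properties are clear.
\end{proof}

\section{Twisting in locally compact groups}\label{sec:twist}

We need the following structure theory.

\begin{thm}\label{thm:str}
Let $G$ be a locally compact group.
\begin{enumerate}
\item $G$ has an almost connected open subgroup. An almost connected group has arbitrarily small compact normal subgroups with Lie quotient.
\item Let $O$ be a compact normal subgroup with $G/O$ a Lie group, and put $Z=C_G(O)^\circ$. Then $Z$ maps onto $(G/O)^\circ$. Moreover $Z=\Lambda\cdot(Z\cap O)$ for some connected Lie group $\Lambda$ continuously injected in $Z$.
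\end{enumerate}
\end{thm}

Part (1) is the Gleason--Yamabe theorem \cite{MZ}, and the first assertion of (2) is \cite[Corollary 7.5]{BG}. For the second, Iwasawa's local splitting theorem \cite[Theorem 11]{Iw} gives $Z=\Lambda N$ with $N$ an arbitrarily small compact subgroup. Such an $N$ lies in $O$, because $G/O$ has no small subgroups.

\begin{defn}
A subgroup of $G$ is \emph{tame} if it lies in the image of a continuous homomorphism $\theta:\BR\times A\to G$ with $A$ compact abelian.
\end{defn}

\begin{lem}\label{lem:small}
In a locally compact group, $\langle c\rangle$ is tame for all $c$ close enough to $1$.
\end{lem}

\begin{proof}
Pass to an almost connected open subgroup and take $O,\Lambda$ as above. Then $\exp(\Lie\Lambda)\,O$ is an identity neighborhood, and $\Lambda$ commutes with $O$.
\end{proof}

The next lemma merges the compact and the analytic Baire arguments of \cite{BGSS,BG}.

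\begin{lem}\label{lem:baire}
Let $G$ be locally compact, $\theta:\BR\times A\to G$ as above, and $c$ in the image of $\theta$. Let $\mathcal W\subset G*\langle t\rangle$ be a countable set of words, each satisfying $w(c^n)\ne1$ for all large $n$. Then the image of $\theta$ contains elements $g$ arbitrarily close to $1$ with $w(g)\neq1$ for all $w\in\mathcal W$.
\end{lem}

\begin{proof}
Write $c=\theta(s_0,a_0)$ and replace $A$ by $\overline{\langle a_0\rangle}$. By Baire's theorem it suffices to show that $w\circ\theta$ is not identically $1$ on a nonempty open box $I\times V$. Suppose it is, and fix $a\in V$. Moving all occurrences of $\theta(s,1)$ to the left gives
$$
 w(\theta(s,a))=y_1(s)\cdots y_l(s)\,w(\theta(0,a)),
$$
where the $y_j$ are one-parameter subgroups, necessarily in $G^\circ$. In each Lie quotient of $G^\circ$ the product $y_1(s)\cdots y_l(s)$ is analytic in $s$ and constant on $I$, hence constant. These quotients separate points, so $w\circ\theta=1$ on $\BR\times V$. But $a_0^n\in V$ for arbitrarily large $n$, and for these $n$ we get $w(c^n)=1$.
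\end{proof}

As a first use, we recover \cite[Proposition 8.1]{BG}.

\begin{lem}\label{lem:free}
Let $F$ be a nondiscrete free subgroup of rank $r$ in a locally compact group $G$. Each identity neighborhood contains two noncommuting elements of $F$. It also contains an element $z$ which, together with a basis of $F$, freely generates a free group.
\end{lem}

\begin{proof}
Take $a\in F\setminus\{1\}$ near $1$, so that $\langle a\rangle$ is tame. By malnormality there is a basis element $x$ such that $b=xax^{-1}$, which is also near $1$, does not commute with $a$. With $C=C_F(a)$, the map $F*_C(C*\langle z\rangle)\to F$, $z\mapsto b$, is a generalized double. Hence $z\mapsto tbt^{-1}$ embeds $F*\langle z\rangle$ in $E(F,a)$. By Lemmas \ref{lem:E}(1) and \ref{lem:baire} we may take $z=gbg^{-1}$ with $g$ near $1$.
\end{proof}

\section{The groups $G_r$}\label{sec:Gr}

We use the Magnus representation and basic facts about free Lie algebras, for which see \cite{MKS,Reu}. Fix a prime $p$. Let $\mathcal A=\BQ_p\langle\langle X_1,\dots,X_r\rangle\rangle$ be the algebra of noncommutative power series, with the topology of coefficientwise $p$-adic convergence. Let $\ff\subset\mathcal A$ be the free Lie algebra on the $X_i$, and $\hat\ff$ its closure, the algebra of Lie series. Then $\mathcal M=\exp\hat\ff$ is a closed group of units, in which $g^\mu=\exp(\mu\log g)$ is defined for $\mu\in\BQ_p$. For $g\ne1$, let $\ini(g)$ be the lowest nonzero homogeneous component of $\log g$.

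Commuting elements of $\ff$ are linearly dependent, since subalgebras of $\ff$ are free. The same follows for $\hat\ff$. Indeed, if $U,V\ne0$ commute then their lowest components are proportional, so some $V-\mu U$ has higher order than $U$ and commutes with it, which forces $V-\mu U=0$. Thus
\begin{equation}\label{eq:cent}
 C_{\mathcal M}(g)=\{g^\mu:\mu\in\BQ_p\}\qquad(g\ne1).
\end{equation}

The elements $x_i=e^{X_i}$ freely generate a free group $F\le\mathcal M$. Its closure is compact, since $F$ lies in the compact ring $\BZ_p\langle\langle x_1-1,\dots,x_r-1\rangle\rangle$. Let $K$ be the closure of the second derived group $F''$. It is an infinite, metrizable, totally disconnected compact group normalized by $F$.

\begin{defn}
$G_r$ is the subgroup $FK$ of $\mathcal M$, with the group topology in which the compact group $K$ is open.
\end{defn}

This group is locally compact, second countable, totally disconnected and nondiscrete. The subgroup $F$ is dense, because $F''$ is dense in $K$.

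\begin{proof}[Proof of Theorem \ref{thm:counter}]
Taking the component of degree one is a homomorphism $\chi:\mathcal M\to\BQ_p^r$. It kills the open subgroup $K$ and maps $G_r$ onto $\BZ^r$. So it maps every dense subgroup of $G_r$ onto $\BZ^r$.

Let $A\le G_r$ be abelian, and suppose that $\chi(g)\ne0$ for some $g\in A$. By \eqref{eq:cent}, $\chi$ embeds $A$ in $\BQ_p\chi(g)\cap\BZ^r$, which is cyclic. Hence $\chi$ kills every noncyclic abelian subgroup of $G_r$. A copy of $\BZ^2*F_{r-1}$ therefore has image of rank at most $r-1$, and a free product of copies of $\BZ^2$ has trivial image. Neither is dense.
\end{proof}

\begin{rem}\label{rem:genus}
Suppose $\Sigma_g$, with standard generators $a_i,b_i$, is dense in $G_r$. The vectors $\chi(a_i),\chi(b_i)$ span $\BQ^r$, and the degree two part of the relation reads $\sum\chi(a_i)\wedge\chi(b_i)=0$. Dually, $\BQ^r$ embeds as an isotropic subspace of the symplectic space $\BQ^{2g}$. Hence $g\ge r$.
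\end{rem}

\section{A hyperbolic counterexample}\label{sec:hyp}

In this section $r=2$, and $X,Y$ denote free generators of $\ff$. We will show that the relation in Theorem \ref{thm:hyp} forces $c$ to be conjugate to an element of $\langle a,b\rangle$ by a $p$-adic power of $[a,bab^{-1}]$, and that in $G_2$ the exponent must be an integer.

\subsection{Two equations in the free Lie algebra}

\begin{lem}\label{lem:degree}
Let $A,B,C,D\in\ff$ be homogeneous, with $[A,[A,B]]=[C,[C,D]]\ne0$. If those among them which have degree one span the degree one part of $\ff$, then all four have degree one.
\end{lem}

\begin{proof}
If both members of one of the pairs $A,B$ and $C,D$ have degree one, compare degrees. Otherwise each pair has exactly one member of degree one. These two form a basis, which we may call $X,Y$, and the other two lie in $\ff'=[\ff,\ff]$. Up to symmetry there are two cases to exclude.

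\medskip

\noindent\textbf{Case I:} $A=X$ and $C=Y$. Put $\xi=(\ad X)^2B=(\ad Y)^2D$. An associative monomial containing $Y$ is uniquely of the form $X^imX^j$, where $m$ begins and ends with $Y$. Fix $m$, and let $\xi_{ij}$ be the coefficient of this monomial in $\xi$. The polynomial $\sum\xi_{ij}s^it^j$ is homogeneous, and it is divisible by $(s-t)^2$ because $\xi=(\ad X)^2B$. As $\xi\in[Y,\ff]$, we have $\xi_{ij}=0$ when $i,j>0$. A polynomial $\alpha s^l+\beta t^l$ divisible by $(s-t)^2$ vanishes. So $\xi=0$, a contradiction.

\medskip

\noindent\textbf{Case II:} $D=Y$, and $A=X$ or $B=X$. The Lie algebra $\ff'$ is free, and $\ff'/\ff''\cong\BQ_p[s,t]$, where $\ad X$ and $\ad Y$ act as $s$ and $t$. So the $n$-th lower central quotient of $\ff'$ embeds in
$$
 (\ff'/\ff'')^{\otimes n}=\BQ_p[s_1,t_1,\dots,s_n,t_n],
$$
where $\ad X$ and $\ad Y$ act as $\sum s_i$ and $\sum t_i$. The \emph{symbol} of a nonzero element of $\ff'$ is the polynomial given by its class in the last term of the lower central series that contains it. If $C$ has symbol $P$, in $n$ pairs of variables, then $[C,[Y,C]]$ has symbol
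$$
 P(s_1,\dots,t_n)\,P(s_{n+1},\dots,t_{2n})\,(t_{n+1}+\dots+t_{2n}-t_1-\dots-t_n).
$$
No linear form $\pm s_1\pm\dots\pm s_{2n}$ divides any of these three factors, so none divides their product. But the symbols of $(\ad X)^2B$ and of $[A,[X,A]]$ are divisible by a signed sum of all their variables $s_i$. This is a contradiction.
\end{proof}

We next recall a standard device (Lazard elimination). The elements $Y_i=(\ad X)^iY$ generate a free associative algebra, and the elements of $\ff$ of degree $n\ge1$ in $Y$ are the Lie polynomials of degree $n$ in the $Y_i$. Encode $Y_{i_1}\cdots Y_{i_n}$ by $u_1^{i_1}\cdots u_n^{i_n}$, in commuting variables. Then $\ad X$ becomes multiplication by $u_1+\dots+u_n$.

\begin{lem}\label{lem:der}
Let $W=[X,[X,Y]]$. A derivation $\delta:\ff\to\ff'$ with $\delta W=0$ is a scalar multiple of $\ad W$.
\end{lem}

\begin{proof}
We may assume that $\delta$ raises the degree in $Y$ by exactly $n\ge0$. Put $\alpha=\delta X$ and $\beta=\delta Y$, so that
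$$
 [\alpha,Y_1]+[X,[\alpha,Y_0]]+(\ad X)^2\beta=0 .
$$
In particular $\alpha$ determines $\beta$. If $n=0$ then $\alpha=0$, so let $n\ge1$. Encode the equation in variables $t_0,\dots,t_n$, with sum $\sigma$. For a function $h$ of $n$ variables write $h^-=h(t_0,\dots,t_{n-1})$ and $h^+=h(t_1,\dots,t_n)$. The equation becomes
$$
 (\sigma+t_n)\alpha^--(\sigma+t_0)\alpha^+=-\sigma^2\beta .
$$
Define a rational function $h$ by $\alpha=(u_1+\dots+u_n)(u_1\cdots u_n)^2h$. Then
$$
 (\sigma^2-t_n^2)(t_0\cdots t_{n-1})^2h^--(\sigma^2-t_0^2)(t_1\cdots t_n)^2h^+=-\sigma^2\beta .
$$
Both $h^\pm$ lie in the local ring of the hyperplane $\sigma=0$, and there $h^-\equiv h^+\pmod{\sigma^2}$. Hence all first partial derivatives of $h^--h^+$ vanish on the hyperplane:
$$
 (\partial_1h)^-=0,\qquad(\partial_{j+1}h)^-=(\partial_jh)^+\quad(1\le j<n).
$$
Since $t_0,\dots,t_{n-1}$ are coordinates on the hyperplane, induction on $j$ gives $\partial_jh=0$ for all $j$. So $h$ is constant. If $n=1$ then $\alpha=h[X,W]$, and $\delta=-h\ad W$. If $n\ge2$, the coefficients of a Lie polynomial of degree $n$ add up to zero. Thus $nh=\alpha(1,\dots,1)=0$, and $\delta=0$.
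\end{proof}

\subsection{The proof of Theorem \ref{thm:hyp}}

Put $w(a,b)=[a,bab^{-1}]=[a,[b,a]]$. This word is not a proper power. The group in the theorem is the double of $F_2$ along it, so it is a limit group by Lemma \ref{lem:E}, and it is hyperbolic by the combination theorem \cite{BF}. Suppose it is a dense subgroup of $G_2$, and write $w=w(a,b)=w(c,d)$. We will show that $c\in\langle a,b\rangle$, which is false in the double.

\medskip

\noindent\textbf{Step 1: both pairs have independent linear terms.} In $\mathcal M$ we have $w(a,ba^\mu)=w(a,b)$. As $a,b$ do not commute, we can choose $\mu$ so that $A=\ini(a)$ and $B=\ini(ba^\mu)$ are linearly independent. Then $\ini(w)=-[A,[A,B]]$. Define $C,D$ from $c,d$ in the same way. By density, $\chi(a),\dots,\chi(d)$ span $\BQ_p^2$, so Lemma \ref{lem:degree} applies. Hence $\chi(a),\chi(b)$ are independent, and so are $\chi(c),\chi(d)$.

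From now on take $X=\log a$ and $Y=\log b$ as the free generators of $\hat\ff$. Substitution gives an automorphism $\phi$ of $\hat\ff$, and of $\mathcal M$, with $\phi(a)=c$ and $\phi(b)=d$. It fixes $w$.

\medskip

\noindent\textbf{Step 2: the linear part of $\phi$.} It preserves $W$, so it has the form
$$
 X\mapsto\lambda X,\qquad Y\mapsto\nu Y+\mu X,\qquad\lambda^2\nu=1 .
$$
Here $\lambda\in\BQ$, since $\chi(c)=\lambda\chi(a)$ and both vectors are integral. We have $\phi(X)=f(\ad Y)X$ up to terms of degree at least $2$ in $X$, for a power series $f$ with $f(0)=\lambda$. Also $\log w=[X,e^{\ad Y}X]$ up to terms of degree at least $3$ in $X$. Compare the terms of degree $2$ in $X$ in the equation $\phi(\log w)=\log w$, using the encoding above with $X$ and $Y$ exchanged:
$$
 f(u_1)f(u_2)(e^{\nu u_2}-e^{\nu u_1})=e^{u_2}-e^{u_1}.
$$
Dividing by $u_2-u_1$ and setting $u_1=u_2=u$ gives $\nu f(u)^2=e^{(1-\nu)u}$. So $f(u)f(-u)$ is constant, equal to $\lambda^2=\nu^{-1}$. Setting $u_2=-u_1=u$ now gives $\sinh\nu u=\nu\sinh u$, whence $\nu^3=\nu$. As $\nu=\lambda^{-2}$ is a positive rational number, $\nu=1$ and $\lambda=\pm1$.

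\medskip

\noindent\textbf{Step 3: the automorphism $\phi$.} Let $q=abab^{-1}$. The automorphisms
$$
 (a,b)\mapsto(a,ba^{\mu'})\quad(\mu'\in\BQ_p),\qquad(a,b)\mapsto(qa^{-1}q^{-1},qbq^{-1})
$$
fix $w$. Composing them, we find an automorphism $\psi$ fixing $w$, with the same linear part as $\phi$, such that $a_0=\psi(a)$ is $a$ or $qa^{-1}q^{-1}$.

Let $\eta\ne\mathrm{id}$ be any automorphism fixing $w$ whose linear part is the identity. The lowest homogeneous part of $\eta-\mathrm{id}$ is a derivation $\ff\to\ff'$ killing $W$. By Lemma \ref{lem:der} it is a multiple of $\ad W$; in particular it raises degrees by exactly $3$. Composing $\eta$ with conjugation by a suitable $p$-adic power of $w$ cancels this part. The result is then the identity, by the same reasoning. Applying this to $\phi\psi^{-1}$, we get
\begin{equation}\label{eq:kappa}
 c=w^\kappa a_0w^{-\kappa}\quad\text{for some }\kappa\in\BQ_p .
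\end{equation}

\medskip

\noindent\textbf{Step 4: $\kappa$ is an integer.} We use Fox derivatives \cite{Fox} with respect to the basis $x_1,x_2$ of $F$. Each $g\in\mathcal M$ is uniquely $1+g_1(x_1-1)+g_2(x_2-1)$ with $g_i\in\mathcal A$. Let a bar denote the image in the commutative ring $\BQ_p[[X_1,X_2]]$, and put $v(g)=(\bar g_1,\bar g_2)$. The map $v$ is continuous, and
$$
 v(gh)=v(g)+\bar gv(h),\qquad v([g,h])=(1-\bar h)v(g)-(1-\bar g)v(h).
$$
It vanishes on $F''$, hence on $K$. So $v(G_2)=v(F)\subset R^2$, where $R=\BZ[\bar x_1^{\pm1},\bar x_2^{\pm1}]$. For $g\in G_2$, the element $\bar g$ is the monomial with exponent $\chi(g)$. Since $\bar w=1$, the binomial series gives $v(w^\kappa)=\kappa v(w)$. By \eqref{eq:kappa},
$$
 \kappa e=v(c)-v(a_0)\in R^2,
$$
where
$$
 e=(1-\bar a_0)v(w)=(1-\bar a_0)(1-\bar a)\big((1-\bar b)v(a)-(1-\bar a)v(b)\big).
$$
The monomials of $R$ are linearly independent over $\BQ_p$. It therefore suffices to show that $e$ is nonzero modulo every prime $\ell$.

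In the unique factorization domain $R/\ell R$, the elements $1-\bar a_0$ and $1-\bar a$ are nonzero. The elements $1-\bar a$ and $1-\bar b$ are coprime, since by Step 1 they have finitely many common zeros. So $e\equiv0$ would give $v(a)\equiv(\bar a-1)(r_1,r_2)$ for some $r_i\in R$. By the definition of $v(a)$ this implies $r_1(\bar x_1-1)+r_2(\bar x_2-1)\equiv1$, which fails at $\bar x_1=\bar x_2=1$. Hence $\kappa\in\BZ$, and $c\in\langle a,b\rangle$ by \eqref{eq:kappa}.
\qed

\section{Embedding in analytic groups over local fields}\label{sec:an}

In an algebraic group one twists along the Zariski closure of $\langle c\rangle$ \cite[Section 6]{BG}. In an analytic group the Zariski closure of $\langle\Ad c\rangle$ need not come from the group. We get around this by keeping the eigenvalues of $c$ generic.

\subsection{Generic deformations}

We work in a setting that will also serve in Section \ref{sec:ac}. Let $G$ be a topological group, $k=\BR$ or $\BQ_p$, and $\fp$ a nonzero finite dimensional Lie algebra over $k$ with $[\fp,\fp]=\fp$. Suppose we are given a homomorphism $\Ad:G\to\Aut(\fp)$, and a continuous map $\exp$ from a neighborhood of $0$ in $\fp$ to $G$, such that:
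\begin{itemize}
\item $\exp0=1$ and $\Ad(\exp X)=e^{\ad X}$;
\item if $\Ad(g)X=X$, then $g$ commutes with $\exp(sX)$ for all small $s\in k$.
\end{itemize}
Let $N$ be the normal subgroup generated by the image of $\exp$. Let $\fs\ne0$ be the quotient of $\fp$ by its radical. We regard $\Aut(\fp)$ and $\Aut(\fs)$ as algebraic groups, and in this subsection a bar denotes the image in $\Aut(\fs)$. An element of $\Aut(\fs)^\circ$ is \emph{regular} if its eigenvalue $1$ has algebraic multiplicity equal to the rank of $\fs$. Regular elements are semisimple and nontrivial, and regularity is the nonvanishing of one polynomial.

\begin{prop}\label{prop:generic}
Let $\iota:F_r\to G$ be a homomorphism and $\pi:L\to F_r$ the composite of a construction sequence. There are homomorphisms $\rho:L\to G$ arbitrarily close to $\iota\pi$, and equal to it modulo $N$, such that $\bar\rho(\gamma)$ has a regular power for every $\gamma\ne1$. In particular these $\rho$ are injective.
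\end{prop}

\begin{proof}
Being perfect, $\ad\fp$ is the Lie algebra of a connected normal algebraic subgroup $\mathbf P$ of $\Aut(\fp)$ \cite[7.9]{Bor}, and $\Ad(N)\subset\mathbf P$. Fix a faithful representation of $\Aut(\fp)/\mathbf P$. Let $\Delta$ be the countable group generated by the eigenvalues of the elements of $\iota(F_r)$ in this representation, taken in an algebraic closure $k^{\rm a}$.

Let $m$ be the number of components of $\Aut(\fs)$. Call $g\in\Aut(\fs)$ \emph{generic} if $g^m$ is regular and the group generated by the eigenvalues of $g$ meets $\Delta$ only in roots of unity. That group consists of the eigenvalues of $g$ on the spaces $\fs^{\otimes i}\otimes(\fs^*)^{\otimes j}$. So there are countably many polynomial functions $f_j$ on $\Aut(\fs)$, over $k^{\rm a}$, such that $g$ is generic exactly when all $f_j(g)$ are nonzero. Call a homomorphism $\rho$ to $G$ generic if $\bar\rho(\gamma)$ is generic for all $\gamma\ne1$. We construct generic approximations by induction along \eqref{eq:seq}.

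\medskip

\noindent\textbf{Step 1: the free group.} Let $x_i$ be a basis of $F_r$, and consider the irreducible variety $V=\prod_i\bar\iota(x_i)\Aut(\fs)^\circ$ of homomorphisms $F_r\to\Aut(\fs)$. We claim that each $\gamma\ne1$ has generic image at some point of $V(k^{\rm a})$.

Over $k^{\rm a}$ we have $\Aut(\fs)=\Aut(\fs)^\circ\rtimes\Theta$, where the finite group $\Theta$ of pinned automorphisms centralizes a principal $\mathrm{SL}_2$ \cite[VIII, \S5 and \S11]{Bou}. Let $\vartheta:F_r\to\Theta$ be the projection of $\bar\iota$. Each $\sigma:F_r\to\mathrm{SL}_2(k^{\rm a})$ gives a point $\vartheta\cdot\sigma$ of $V$. The trace of $\sigma(\gamma)$ is a nonconstant function of $\sigma$, as one sees from the trivial representation and a rational Schottky representation. So we can make an eigenvalue $\lambda$ of $\sigma(\gamma)$ transcendental over the countable field $\BQ(\Delta)$. Then $\sigma(\gamma)$ acts on a root space of height $h$ by $\lambda^{2h}$, and it commutes with the element $\vartheta(\gamma)$, whose $m$-th power is trivial. Their product is generic, which proves the claim.

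Now send $x_i$ to $\iota(x_i)\exp(X_i)$. For $X_i$ near $0$ this gives an open map to $V(k)$, and nonempty open subsets of $V(k)$ are Zariski dense. By Baire's theorem there are arbitrarily small $X_i$ giving a generic homomorphism.

\medskip

For the inductive step, let $\Gamma$ be a limit group, $\rho:\Gamma\to\iota(F_r)N$ generic, and $1\ne c\in\Gamma$. By Lemma \ref{lem:E}(3) it is enough to extend $\rho$ to generic homomorphisms of $E(\Gamma,c)$ that send $t$ into $N$, arbitrarily close to $1$.

\medskip

\noindent\textbf{Step 2: a torus.} Put $g=\Ad\rho(c)$. Let $\mathbf D$ be the Zariski closure of $\langle g\rangle$, and $\mathbf T$ the maximal torus of the commutative group $\mathbf D\cap\mathbf P$. We claim that $\bar{\mathbf T}=\bar{\mathbf D}^\circ$.

Since $\bar g$ is semisimple, $\bar{\mathbf D}$ is diagonalizable. So $\bar{\mathbf T}$ is the identity component of the image of $\mathbf D\cap\mathbf P$. If the claim fails, $\bar{\mathbf D}$ has a character $\xi$ of infinite order which is trivial on that image. Then $\xi(\bar g)$ has infinite order. The characters of a commutative algebraic matrix group are generated by its diagonal entries in a triangular form. Hence $\xi(\bar g)$ lies in the group generated by the eigenvalues of $\bar g$. As $\xi$ also defines a character of $\mathbf D\mathbf P/\mathbf P$, it follows in the same way that $\xi(\bar g)\in\Delta$. This contradicts the genericity of $\bar g$.

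\medskip

\noindent\textbf{Step 3: a fixed vector.} By Mostow's theorem \cite{Mos}, $\mathbf T$ lies in a Levi $k$-subgroup of $\mathbf P$. The latter is semisimple because $\fp$ is perfect, so its Lie algebra lifts isomorphically to a subalgebra $\mathfrak l\le\fp$. Choose $X\in\mathfrak l$ with $\ad X\in\Lie\mathbf T$ and $d\xi(\ad X)\ne0$ for each of the countably many nontrivial characters $\xi$ of $\mathbf T$.

Let $h\in\Aut(\fp)$ commute with $g$. Then $h$ centralizes $\mathbf T$, so $hX-X$ is central in $\fp$. The vectors $X$ and $hX$ commute, and they are semisimple elements of the semisimple algebras $\mathfrak l$ and $h\mathfrak l$. So $hX-X$ acts semisimply in a faithful finite dimensional representation of $\fp$. It also acts nilpotently, since it lies both in $[\fp,\fp]$ and in the radical \cite[I, \S5.3]{Bou}. Hence $hX=X$.

\medskip

\noindent\textbf{Step 4: the twist.} The group $C_\Gamma(c)$ is finitely generated. By Step 3, $\exp(sX)$ therefore centralizes $\rho(C_\Gamma(c))$ for all small $s$, and $t\mapsto\exp(sX)$ extends $\rho$ to $\rho_s:E(\Gamma,c)\to G$. Fix $j$ and $w\ne1$, and write $\bar w$ for the word $w$ with its coefficients mapped to $\Aut(\fs)$. For suitable large $n$ we have $\bar g^n\in\bar{\mathbf T}$ by Step 2, and $w(c^n)\ne1$ by Lemma \ref{lem:E}(1). As $\rho$ is generic, $\tau\mapsto f_j(\bar w(\bar\tau))$ is a nonzero polynomial function on $\mathbf T$, say $\sum a_\xi\xi$. Thus
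$$
 f_j(\bar\rho_s(w))=\sum a_\xi e^{s\,d\xi(\ad X)} .
$$
The exponents are distinct, so this is a nonzero analytic function of $s$. It follows that $\rho_s$ is generic for all but countably many small $s$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:an}}

\begin{lem}\label{lem:open}
Let $G$ be a real Lie group and $P$ the last term of the abstract derived series of $G^\circ$. If $\rho_0:L\to G$ has dense image, then so does every $\rho$ which is close enough to $\rho_0$ and equal to it modulo $P$.
\end{lem}

\begin{proof}
$P$ is a perfect analytic subgroup, which we give its Lie topology. By \cite[Theorem 2.1]{BrG}, elements of $P$ near $1$ whose logarithms generate $\Lie P$ generate a dense subgroup of $P$. So some nonempty open set $U\subset P^e$ consists of topologically generating tuples. Write the coordinates of one point of $U$ as products of iterated commutators in $G^\circ$, of depth so large that all values of these words lie in $P$. The resulting word map $(G^\circ)^l\to P^e$ is continuous, since a smooth map into $G$ with values in an analytic subgroup is smooth into that subgroup. The preimage of $U$ is open and nonempty. It meets $\rho_0(L)^l$, hence $\rho(L)^l$ for $\rho$ near $\rho_0$. Then $\overline{\rho(L)}$ contains $P$, and therefore $\rho_0(L)$.
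\end{proof}

By restriction of scalars we may assume in Theorem \ref{thm:an} that the field is $\BR$ or $\BQ_p$. Let $\fp\ne0$ be the last term of the derived series of $\Lie G$, with the usual $\Ad$ and $\exp$. Take $\iota:F_r\to G$ with dense image, and $\pi:L\to F_r$ from Theorem \ref{thm:seq}. Proposition \ref{prop:generic} gives embeddings $\rho$ close to $\iota\pi$. In the real case they have dense image by Lemma \ref{lem:open}.

In the $p$-adic case we argue as in \cite[Section 6]{BG}. There is an open pro-$p$ subgroup $U$ whose Frattini subgroup $\Phi(U)$ is open \cite{DDMS}. For $\rho$ near $\iota\pi$, the group $\rho(L)$ meets every coset of $\Phi(U)$ in $U$, so its closure contains $U$. Moreover $\rho(\gamma)\in\iota\pi(\gamma)U$ for $\gamma$ in a finite generating set. So the closure contains $\iota(F_r)$, and is all of $G$.
\qed

\begin{proof}[Proof of Corollary \ref{cor:lie}]
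If the Lie algebra were solvable, the group would have an open solvable subgroup. By Lemma \ref{lem:free} this is incompatible with a nondiscrete $F_2$. So Theorem \ref{thm:an} applies with $r=2$.
\end{proof}

\section{Embedding in almost connected groups}\label{sec:ac}

We now prove Theorem \ref{thm:ac}. Let $F\cong F_r$ be dense in the almost connected group $G$, and fix a construction sequence with composite $\pi:L\to F$. Below, $O$ is a compact normal subgroup with Lie quotient, and $Z=C_G(O)^\circ$.

\medskip

\noindent\textbf{Case I:} $(G/O)^\circ$ is nonsolvable for some $O$.

Write $Z=\Lambda(Z\cap O)$ as in Theorem \ref{thm:str}. Since $Z\cap O$ is central in $Z$, the groups $Z$ and $\Lambda$ have the same abstract derived group. So the last term $P$ of the derived series of $\Lambda$ is normal in $G$. It is a nontrivial perfect connected Lie group which centralizes $O$ and maps onto the last term of the derived series of $(G/O)^\circ$. Conjugation by an element of $G$ is an automorphism of the Lie group $P$, because its graph is closed. Proposition \ref{prop:generic} therefore applies with $\fp=\Lie P$ and $N=P$. Let $\rho$ be one of the resulting embeddings, close to $\pi$, and let $H=\overline{\rho(L)}$.

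By Lemma \ref{lem:open} in $G/O$ and the compactness of $O$, we have $HO=G$. Since $O$ centralizes $P$, it follows that $H\cap P$ is normal in $G$. We may assume that $\ker\pi$ contains some $\gamma\ne1$, as otherwise $L\cong F$. Then $\rho(\gamma)\in H\cap P$. The adjoint group $S$ of $\fs$ is a direct product of nonabelian abstractly simple groups. The image of $\rho(\gamma)$ has a regular power, so it is nontrivial in every factor. Thus $H\cap P$ maps onto $S$. The kernel of $P\to S$ is solvable, so $P/(H\cap P)$ is both solvable and perfect, hence trivial. Therefore $H$ contains $P$, hence $F$, and $H=G$.

\medskip

\noindent\textbf{Case II:} $(G/O)^\circ$ is solvable for every $O$.

Fix one $O$. Compact subgroups of connected solvable Lie groups are abelian, so $G^\circ\cap O$ is abelian and $G^\circ$ is solvable. Call an abelian subgroup $C\le G$ \emph{split} if there is a compact abelian group $A\le O$ centralizing $C$ such that every element of $C$ has a positive power in $AZ$. This property passes to subgroups and conjugates.

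Cyclic subgroups are split. Indeed, $ZO$ has finite index in $G$, so for $c\in G$ we can write $c^m=zu_0$ with $m\ge1$, $z\in Z$ and $u_0\in O$. The conjugates $u_j=c^ju_0c^{-j}$ lie in $(Z\cap O)u_0$, so they commute with one another, and $u_m=u_0$. Hence $u=u_0\cdots u_{m-1}$ commutes with $c$, and $c^{m^2}\in uZ$.

We show by induction that each $L_i$ embeds densely in $G$ with all abelian subgroups split. This holds for $L_0=F$. Let $\Gamma=L_i\le G$ be so embedded, and view $L_{i+1}$ in $E(\Gamma,c)$ by Lemma \ref{lem:E}(3). Take $A$ for $C=C_\Gamma(c)$ as in the definition, and write $c^m\in uZ$ with $u\in A$. The compact abelian group $\overline{\langle u\rangle}$ has a profinite subgroup $D$ with connected quotient, namely the annihilator of a free abelian subgroup of the dual group with torsion quotient. So $D$ maps onto the closure of $\langle c^m\rangle$ in $G/G^\circ$.

Since $G^\circ$ is solvable, $\Gamma$ injects in $G/G^\circ$. Apply Lemmas \ref{lem:E}(1) and \ref{lem:baire} to $c^m$ in $G/G^\circ$, and lift the result to $D$. We obtain $\kappa\in D$ such that $t\mapsto\kappa$ embeds $E(\Gamma,c)$ in $G$. As $\kappa\in A$, the group $C\langle\kappa\rangle$ is split. By Lemma \ref{lem:E}(2), all abelian subgroups of the image are split.

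It remains to show that the closure $H$ of $L_{i+1}$ is $G$. It suffices to check this in each Lie quotient $G/O'$ with $O'\le O$. We pass to such a quotient and keep the same letters for the images. Now $\kappa$ has finite order. Observe that
\begin{equation}\label{eq:HZ}
 \text{a closed subgroup containing $H$ and $Z$ equals $G$,}
\end{equation}
since it contains in turn $c$, $u$, $\kappa$ and $\Gamma$.

The group $T=O^\circ$ is a torus, and it is central in $G^\circ=ZT$. Let $T'=[O,T]$, a subtorus normal in $G$. In $G/T'$ the element $\kappa$ commutes with the identity component, so it has finitely many conjugates. By Dietzmann's lemma (a finite normal set of torsion elements generates a finite group), its normal closure in $G/T'$ is finite. Modulo this normal closure, $L_{i+1}$ and $\Gamma$ have the same image. So the closed subgroup $HT'$ has finite index in $G$. It therefore contains $Z$, and $HT'=G$ by \eqref{eq:HZ}.

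It follows that $\Lie G=\Lie H+\Lie T'$ and that $\Lie H$ is $\Ad(G)$-invariant. The operator $\int_O\Ad(o)\,do$ kills $\Lie T'$, preserves $\Lie H$, and is the identity on $\Lie Z$. Hence $\Lie Z\subset\Lie H$, so $Z\le H$, and $H=G$ by \eqref{eq:HZ}.
\qed

\section{The proof of Theorem \ref{thm:stable}}

Replacing $L$ by $L*F_2$, we may assume that $L$ is nonabelian. Fix a construction sequence \eqref{eq:seq}. We claim that for each $i$ there are homomorphisms $\rho:L_i\to G$, arbitrarily close to the trivial one, such that:
\begin{itemize}
\item the induced map $F*L_i\to G$ is injective;
\item every noncyclic abelian subgroup of $L_i$ has tame image.
\end{itemize}
For the free group $L_0$, apply Lemma \ref{lem:free} repeatedly.

Assume the claim for $i$, view $L_{i+1}$ in $E(L_i,c)$, and let $C=C_{L_i}(c)$. If $\rho$ is close enough to the trivial homomorphism, then $\rho(C)$ is tame: by Lemma \ref{lem:small} when $C$ is cyclic, and by hypothesis otherwise. Say $\rho(C)$ lies in the image of $\theta$. The group $C$ is also the centralizer of $c$ in the limit group $F*L_i$, so
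$$
 E(F*L_i,c)=F*E(L_i,c).
$$
By Lemmas \ref{lem:E}(1) and \ref{lem:baire}, we can embed this group in $G$ by sending $t$ to an element of the image of $\theta$, as close to $1$ as we wish. Then $C\times\langle t\rangle$ has tame image, and by Lemma \ref{lem:E}(2) so has every noncyclic abelian subgroup of $E(L_i,c)$. Restricting to $L_{i+1}$ completes the induction.
\qed

\section{Surface groups of small genus}\label{sec:surface}

The bound $2r$ in \cite{BGSS,BG} comes from folding the surface in half. We cut off a single handle instead.

\subsection{A homomorphism $\Sigma_{r+1}\to F_{r+1}$}

Let $F$ be free on $x_1,\dots,x_r$, and let $M$ be the normal closure of $z$ in $F*\langle z\rangle$. The group $M$ is free on the elements $z_f=fzf^{-1}$, $f\in F$, and $M'/[M,M']\cong\bigwedge^2(M/M')$.

\begin{lem}\label{lem:move}
Let $x\in F$, $u\in zM'$ and $v\in M$. There are $b\in M'$, $u'\in zM'$ and $v'\in M$ such that
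$$
 [u,v]=[x,b]\,[u',v']
$$
and the class of $b$ in $\bigwedge^2(M/M')$ is $z_1\wedge z_{x^{-1}}$.
\end{lem}

\begin{proof}
Put $\alpha=x^{-1}ux$, $\beta=vx$ and $\delta=[\alpha,\beta]$. Let $\alpha_1=\delta\alpha\delta^{-1}$ and $\beta_1=\delta\beta\delta^{-1}$, so that $[\alpha_1,\beta_1]=\delta$. Define
$$
 b=\alpha_1^{-1}\alpha,\qquad y=bx^{-1}b^{-1},\qquad u'=y^{-1}\alpha_1y,\qquad v'=\beta_1y .
$$
Then $[x,b]=xy$ and $[u',v']=y^{-1}\alpha_1y\alpha_1^{-1}\delta$. Since $\alpha_1b=\alpha$,
$$
 [x,b][u',v']=x\alpha x^{-1}\alpha^{-1}\delta=x\alpha x^{-1}\cdot\beta\alpha^{-1}\beta^{-1}=u\cdot vu^{-1}v^{-1}.
$$
In $M/M'$ the class of $\alpha$ is $z_{x^{-1}}$, and that of $\delta=\alpha\cdot vu^{-1}v^{-1}$ is $z_{x^{-1}}-z_1$. So $b=[\delta,\alpha^{-1}]$ has the stated class. Finally $y\in x^{-1}M$, which gives $u'\in uM'$ and $v'\in M$.
\end{proof}

\begin{prop}\label{prop:fold}
There are $b_1,\dots,b_r,u,v\in M$ with $[x_1,b_1]\cdots[x_r,b_r][u,v]=1$ such that $x_1,b_1,\dots,x_r,b_r$ freely generate a free group, and so do $u,v$.
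\end{prop}

\begin{proof}
Start with the trivial commutator $[z,1]$ and apply Lemma \ref{lem:move} with $x=x_1,\dots,x_r$ in turn. This gives the relation. The class of $fb_if^{-1}$ is $z_f\wedge z_{fx_i^{-1}}$. These classes correspond to distinct edges of the Cayley tree of $F$, so they are linearly independent. Any $n$ of the elements $fb_if^{-1}$ thus generate a free group of rank $n$, and form a basis of it. As $F\cap M=\{1\}$, it follows that the $x_i$ and $b_i$ satisfy no relation. In particular $[u,v]\ne1$, so $u,v$ satisfy no relation either.
\end{proof}

\subsection{The proof of Theorem \ref{thm:surface}}

By Lemma \ref{lem:free} we may enlarge $F$ and assume that $g=r+1$. Write $\Sigma_{r+1}=A*_{C_0}B$, where $A$ is the free group carried by the first $r$ handles, $B$ is that of the last handle, and $C_0$ is generated by the separating curve. Proposition \ref{prop:fold} gives a homomorphism $\varphi:\Sigma_{r+1}\to F*\langle z\rangle$ which is injective on $A$ and on $B$, with $F\le\varphi(A)$. It is a generalized double over its image, and $\varphi(C_0)$ is generated by $c=[u,v]\in M$.

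Use Lemma \ref{lem:free} to embed $F*\langle z\rangle$ in $G$ with $z$ close to $1$. As $c$ is a fixed product of conjugates of $z^{\pm1}$, it is close to $1$ as well, so $\langle c\rangle$ is tame by Lemma \ref{lem:small}. Say $c$ lies in the image of $\theta$. Every $h$ in this image commutes with $c$, and so defines a homomorphism
$$
 \rho_h:\Sigma_{r+1}\to G,\qquad\rho_h|_A=\varphi,\qquad\rho_h|_B=h\varphi(\cdot)h^{-1}.
$$
By Lemma \ref{lem:E}(1) and (3), each $\gamma\ne1$ satisfies $\rho_{c^n}(\gamma)\ne1$ for all large $n$. Lemma \ref{lem:baire} gives an $h$ for which $\rho_h$ is injective. Its image contains $F$.
\qed

\end{document}
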